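\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\pbn}{p_{\mathbf b,3}}
\newcommand{\Sol}{\mathcal S}
\newcommand{\tbeta}{\tilde\beta}
\newcommand{\JK}[1]{\textup{(JK\,#1)}}

\begin{document}

\title[A short proof of stability of plasma states]{A short proof of the asymptotic stability of relativistic collisionless plasma states in a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
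Jin and Kim constructed steady states of the two-species relativistic Vlasov--Poisson system in a half space, with strong gravity, a vertical magnetic field and an inflow boundary condition, and proved that they are exponentially stable. We give a short proof of their theorem. Adding a multiple of the vertical momentum to the particle energy produces a weight that does not contain the electric potential and decreases at a fixed rate along every trajectory. With this weight gravity acts as a damping term, one contraction solves both the steady and the dynamic problem, and the decay follows from Gronwall's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a simple kinetic picture of the solar wind, the corona emits protons and electrons into the region above it, where they move without collisions until gravity brings them back. Jin and Kim \cite{JK} model this region by the half space $\Om=\R^2\times(0,\infty)$, with points $x=(x_\parallel,x_3)$, constant gravity $g>0$ and a constant magnetic field $B=(0,0,B_3)$. The two species have masses $m_\pm>0$ and charges $q_+>0>q_-$. If $c$ is the speed of light, a particle of momentum $p\in\R^3$ has velocity $v_\pm=cp/p^0_\pm$, where $p^0_\pm=\sqrt{(m_\pm c)^2+|p|^2}$. The distributions $F_\pm(t,x,p)$ solve
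\begin{gather}
\p_tF_\pm+v_\pm\cdot\nabla_xF_\pm+K_\pm\cdot\nabla_pF_\pm=0,\qquad
K_\pm=q_\pm\Big(E+\frac{v_\pm}{c}\times B\Big)-m_\pm g\,\mathbf e_3,\label{vlasov}\\
E=-\nabla_x\phi_F,\qquad-\Delta_x\phi_F=\rho_F:=\sum_\pm q_\pm\int_{\R^3}F_\pm\dd p,\qquad\phi_F|_{\p\Om}=0.\label{poisson}
\end{gather}
As in \cite{JK}, the potential $\phi_F$ is the bounded solution, given by the Green's function. Let $\gamma_-=\{x_3=0,\ p_3>0\}$ and $\gamma_+=\{x_3=0,\ p_3<0\}$ be the incoming and outgoing parts of the phase boundary. The emission and the initial state are prescribed:
\begin{equation}\label{data}
F_\pm(t,x,p)=G_\pm(x,p)\ \text{ on }\gamma_-,\qquad F_\pm(0,x,p)=F_{\pm,0}(x,p).
\end{equation}
The \emph{dynamic problem} is \eqref{vlasov}--\eqref{data}. The \emph{steady problem} asks for a time-independent solution $F_\pm=h_\pm(x,p)$, $\phi_F=\Phi_h(x)$, with no initial condition. We put $\hat m=\min\{m_+,m_-\}$.

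\subsection{Informal statement of the main theorem}

\begin{theorem}[Jin--Kim \cite{JK}, informal version]\label{thm:informal}
Let $\beta\ge\tbeta>0$. Suppose that $|G_\pm|\lesssim e^{-\beta p^0_\pm}$, that $|\nabla G_\pm|\lesssim e^{-\tbeta p^0_\pm}$, and that $g\tbeta$ is large.

\textup{(1)} The steady problem has a unique classical solution, and $|\nabla_ph_\pm|\lesssim e^{-\tbeta p^0_\pm/2}$.

\textup{(2)} Compatible initial data with the same kind of decay give rise to a unique global classical solution, and $F-h$ and $\nabla_x(\phi_F-\Phi_h)$ decay exponentially in time. The rate is comparable to $\hat mg\tbeta$, and to $\hat mg\beta$ when $|\nabla G_\pm|\lesssim e^{-\beta p^0_\pm}$, as is assumed in the detailed statement of \cite{JK}.
\end{theorem}

The precise versions are Theorems \ref{thm:steady} and \ref{thm:dyn}. Section \ref{sec:compare} checks that they contain the two main theorems of \cite{JK}, and records the conventions under which those theorems have to be read. The only outside results we use are textbook estimates for the Laplacian.

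\begin{remark}
The proof gives a little more than \cite{JK}. There the dynamic data are exponentially small in $g\beta$. Here data of any size are allowed once $g$ is large, and uniqueness needs no differentiability of the competing solution. The supplementary results of \cite[Sections 6 and 7]{JK}, on the limit $|x_\parallel|\to\infty$ and on partial reflection, are separate theorems and are not treated here.
\end{remark}

\subsection{Earlier work, difficulties, and ideas}

Stabilization through absorption at a boundary is known for the Vlasov--Navier--Stokes system \cite{GHM,Er} and for plasma sheaths \cite{STZ,Ba}. For the Vlasov--Poisson system with gravity it is due to Kim \cite{K}. His method was extended to \eqref{vlasov} in \cite{JK}, which contains the only earlier proof of Theorem \ref{thm:informal} known to us. Later work treats the Vlasov--Maxwell \cite{JaK} and Vlasov--Poisson--Boltzmann \cite{CJ} systems.

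We keep three ideas of \cite{K,JK}. First, stability comes from a weighted bound on $\nabla_ph$. Second, that bound holds up to the grazing set $\{x_3=p_3=0\}$ because the flight time is controlled by the vertical momentum at entry. Third, H\"older continuity of the charge density closes the estimate for the Hessian of the potential. The length of \cite{JK} comes from three difficulties, which we handle differently.

\smallskip
(a) \emph{Energy is not conserved in a time-dependent field.} The weight in \cite{JK} contains the potential. Its variation therefore involves $\p_t\phi_F$, which is estimated through the continuity equation and then integrated over the flight time. We leave the potential out. The free energy $W=p^0+mgx_3/c$ changes at rate at most $|qE|$, while $p_3$ decreases at a rate close to $mg$. Hence $H=\frac23W+\frac16p_3$ decreases at a fixed rate, and the weight $e^{\beta H}$ turns transport into damping. Creating damping by an exponential weight is a classical device for inflow problems; see \cite{CAB,DD,GW}. What matters here is the choice of $H$.

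\smallskip
(b) \emph{Derivatives are singular at the grazing set.} Following Guo \cite{G}, this is measured by a kinetic distance. The velocity lemma of \cite{JK} needs bounds on $\nabla_x^2\phi_F$ and $\p_t\p_{x_3}\phi_F$, and is accompanied by five propositions on exit times. We use instead the vertical momentum $a$ with which the particle would have entered if there were no electric field. It too changes at rate $O(|qE|)$, so the same correction by $p_3$ makes it monotone. All the information we need on trajectories is then Lemma \ref{lem:traj}, whose constants involve no derivative of $E$.

\smallskip
(c) \emph{There are two nonlinear problems.} Since $H$ and $a$ do not depend on the field, the steady and dynamic problems obey the same estimates. A single inequality, Proposition \ref{prop:stab}, gives existence, uniqueness and decay.

\section{Main Results}

Fix any $\beta_0>0$. The constants $C,C_0,C_1$ depend only on $m_\pm,q_\pm,c,B_3,\beta_0$. They do not depend on $g$, on the exponents $\beta\ge\tbeta\ge\beta_0$, or on the data. We write $z=(x,p)$ and omit the subscript $\pm$ in formulas that hold for each species.

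\begin{definition}
With $y=mgx_3/c$, set
\begin{equation}\label{weights}
W=p^0+y,\qquad H=\tfrac23W+\tfrac16p_3,\qquad a=\sqrt{p_3^2+2p^0y+y^2}.
\end{equation}
For $b>0$ and a pair $u=(u_+,u_-)$, let $\|u\|_b=\max_\pm\|e^{bH_\pm}u_\pm\|_{L^\infty(\Om\times\R^3)}$.
\end{definition}

On $\bar\Om\times\R^3$ the function $a$ vanishes exactly on the grazing set, and
\begin{equation}\label{elem}
\tfrac12W\le H\le\tfrac56W,\qquad a\ge\max\big\{|p_3|,\ y,\ m\sqrt{2gx_3}\big\}.
\end{equation}

\begin{definition}\label{def:sol}
Let $I=\R$ for the steady problem and $I=[0,\infty)$ for the dynamic problem. A \emph{weak solution} is a measurable pair $F$, with $\sup_t\|F(t)\|_b<\infty$ for some $b>0$ and with field given by \eqref{poisson}, such that
\begin{equation}\label{weak}
\int_I\int_{\Om\times\R^3}F\,(\p_t\psi+v\cdot\nabla_x\psi+K\cdot\nabla_p\psi)
+\int_I\int_{\gamma_-}G\psi\,v_3+\int_{\Om\times\R^3}F_0\,\psi|_{t=0}=0
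\end{equation}
for every compactly supported Lipschitz function $\psi$ on $I\times\bar\Om\times\R^3$ that vanishes on $I\times\gamma_+$. In the steady problem the last term is absent.

A weak solution is \emph{classical} if $\phi_F(t)\in C^2(\bar\Om)$ and $F$ is continuous on $I\times\bar\Om\times\R^3$, locally Lipschitz for $x_3>0$, and constant along characteristics. (As in \cite{JK}, the data are only Lipschitz.)
\end{definition}

Uniqueness will hold among weak solutions whose field is dominated by gravity:
\begin{equation}\label{small}
|q_\pm|\,\|E\|_\infty\le m_\pm g/10 .
\end{equation}

\subsection{Stationary Results}

\begin{theorem}[Steady problem]\label{thm:steady}
There is a constant $C_0$ with the following property. Let $\beta\ge\tbeta\ge\beta_0$, and let $G_\pm$ be Lipschitz with
\[
A_\pm:=\|e^{\beta p^0_\pm}G_\pm\|_{L^\infty(\gamma_-)}<\infty,\qquad
L:=\max_\pm\|e^{\tbeta p^0_\pm}\nabla_{x_\parallel,p}G_\pm\|_{L^\infty(\gamma_-)}<\infty .
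\]
Assume that
\begin{equation}\label{cond}
g\tbeta\ge C_0\big(1+L\tbeta^{-2}\big).
\end{equation}
Then the steady problem has a classical solution $(h,\Phi_h)$, and it is the only weak solution satisfying \eqref{small}. With $A=\max_\pm A_\pm$,
\begin{gather}
|h_\pm|\le A_\pm e^{-\beta(W_\pm+q_\pm\Phi_h/c)},\qquad
|\rho_h|\le\frac{8\pi}{\beta^3}\sum_\pm|q_\pm|A_\pm e^{-\beta m_\pm gx_3/(2c)},\label{s1}\\
|q_\pm|\,\|\nabla_x\Phi_h\|_\infty\le\frac{m_\pm g}{100},\qquad
1+|B_3|+\|\nabla_x^2\Phi_h\|_\infty\le\frac{\hat mg\tbeta}{24},\label{s2}\\
|\nabla_x\rho_h|\le\frac{CL}{\tbeta^3}\Big(1+\sqrt{\frac g{x_3}}\Big)e^{-\tbeta\hat mgx_3/(2c)},\qquad
\|\nabla_x^2\Phi_h\|_\infty\le\frac{CA}{\beta}\log\Big(e+\frac{\beta L}{A}\Big),\label{s3}\\
|\nabla_{x_\parallel,p}h|\le CLe^{-\tbeta H},\qquad
|\p_{x_3}h|\le CL\Big(1+\frac ga\Big)e^{-\tbeta H}.\label{s4}
\end{gather}
\end{theorem}

\subsection{Dynamical Results}

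\begin{theorem}[Dynamic problem]\label{thm:dyn}
Let $\beta,\tbeta,G,h$ be as in Theorem \ref{thm:steady}. Let $F_{\pm,0}$ be Lipschitz on $\bar\Om\times\R^3$, with $F_{\pm,0}=G_\pm$ on $\gamma_-$ and $\|F_0\|_\beta<\infty$. Assume \eqref{cond} with the larger number
\[
L:=\max_\pm\Big(\|e^{\tbeta W_\pm}\nabla_{x,p}F_{\pm,0}\|_{L^\infty(\Om\times\R^3)}+\|e^{\beta p^0_\pm}\nabla_{x_\parallel,p}G_\pm\|_{L^\infty(\gamma_-)}\Big).
\]
Then the dynamic problem has a global classical solution $(F,\phi_F)$, and it is the only weak solution satisfying \eqref{small}. Put
\[
f=F-h,\qquad\varrho=\rho_F-\rho_h,\qquad\Psi=\phi_F-\Phi_h,\qquad\lambda=\hat mg\beta/24 .
\]
Then, uniformly in $t\ge0$,
\begin{gather}
|q_\pm|\,\|\nabla_x\phi_F\|_\infty\le\frac{m_\pm g}{100},\qquad
1+|B_3|+\|\nabla_x^2\phi_F\|_\infty+\|\p_t\nabla_x\phi_F\|_\infty\le\frac{\hat mg\tbeta}{24},\label{d1}\\
|\nabla_{x_\parallel,p}f|\le CLe^{-\tbeta H},\qquad
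|\p_{x_3}f|\le CL\Big(1+\frac ga\Big)e^{-\tbeta H},\label{d2}
\end{gather}
and the perturbation decays:
\begin{gather}
\|f(t)\|_\beta\le e^{-\lambda t}\|f(0)\|_\beta,\label{d3}\\
\beta^3e^{\beta\hat mgx_3/(2c)}|\varrho(t,x)|+g\beta^4|\nabla_x\Psi(t,x)|\le Ce^{-\lambda t}\|f(0)\|_\beta.\label{d4}
\end{gather}
\end{theorem}

Both theorems are proved at the end of Section \ref{sec:sol}.

\section{Relativistic Particle Trajectories}

Call a Borel field $E(t,x)$ on $I\times\bar\Om$ \emph{admissible} if it satisfies \eqref{small} and is Lipschitz in $x$, uniformly in $t$. It need not be a gradient. Extend it by $E(t,x_\parallel,0)$ for $x_3<0$ and by zero for $t\notin I$. The characteristics $Z(s;t,z)=(X,P)$ solve
\[
\dot X=v(P),\qquad\dot P=K(s,X,P),\qquad Z(t;t,z)=z .
\]
The vector field $(v,K)$ is divergence free. Since $|v|\le c$ and $|\nabla_pv|\le1/m$,
\begin{equation}\label{vf}
|(v,K)|\le C(1+g),\qquad\omega:=\operatorname{Lip}_z(v,K)\le C(1+\|\nabla_xE\|_\infty).
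\end{equation}

The magnetic force is horizontal, so $\dot P_3=qE_3-mg\le-\frac9{10}mg$. Thus $X_3$ first increases strictly and then decreases strictly. In particular a trajectory enters $\Om$ at most once and never returns after leaving. For $z\in\bar\Om\times\R^3$ define the backward exit time and the entry point by
\[
\tb=\sup\{\tau\ge0: X_3(s;t,z)>0\text{ for }t-\tau<s<t\},\qquad
(x_{\mathbf b},p_{\mathbf b})=Z(t-\tb;t,z).
\]

\begin{lemma}\label{lem:traj}
Let $E$ be admissible and $z\in\bar\Om\times\R^3$. Then $\tb<\infty$ and
\begin{gather}
H(Z(s;t,z))\ge H(z)+\frac{mg}{12}(t-s)\qquad\text{for }t-\tb\le s\le t,\label{Hmono}\\
mg\,\tb\le5\min\{a(z),\pbn\},\qquad a(z)\le3\pbn.\label{amono}
\end{gather}
\end{lemma}

\begin{proof}
Differentiate along the trajectory while it is in $\Om$. We have $\dot y=mgp_3/p^0$, and the magnetic force does no work. Hence
\[
\dot W=qE\cdot\frac p{p^0},\qquad
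a\dot a=p_3(qE_3-mg)+p^0\dot y+y\dot W=qE_3p_3+y\dot W .
\]
By \eqref{small} and $|p_3|+y\le\sqrt2\,a$, we get $|\dot W|\le\frac1{10}mg$ and $|\dot a|\le\frac3{20}mg$. Together with $\dot p_3\le-\frac9{10}mg$, this gives
\[
\dot H\le-\frac{mg}{12},\qquad
\frac{\mathrm d}{\mathrm ds}\Big(a-\frac{p_3}2\Big)\ge\frac{3mg}{10},\qquad
\frac{\mathrm d}{\mathrm ds}\Big(a+\frac{p_3}2\Big)\le-\frac{3mg}{10}.
\]
The first inequality is \eqref{Hmono}. Both $a\pm p_3/2$ lie between $a/2$ and $3a/2$, so the second gives $\frac3{10}mg\,\tb\le\frac32a(z)$. At the entry point $a=\pbn$, so the third gives $\frac12a(z)+\frac3{10}mg\,\tb\le\frac32\pbn$.
\end{proof}

\section{Steady and Dynamic Solutions}\label{sec:sol}

\subsection{Construction}

In each problem the data form a single pair $D=(D_+,D_-)$ of Lipschitz functions on a convex set $\Gamma$:
\[
\begin{array}{llll}
\text{steady case:}&I=\R,&\Gamma=\overline{\gamma_-},&D=G;\\[2pt]
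\text{dynamic case:}&I=[0,\infty),&\Gamma=\bar\Om\times\R^3,&D=F_0.
\end{array}
\]
In both cases $D=G$ on $\overline{\gamma_-}$. Let $b\ge\beta_0$ be an exponent for which $e^{bH}D$ is bounded and
\[
L_b:=\max_\pm\|e^{bW_\pm}\nabla D_\pm\|_{L^\infty(\Gamma)}<\infty,
\]
where $\nabla$ is the gradient along $\Gamma$. For an admissible field $E$, define $\Sol[E]$ by following the characteristics back to the data:
\[
\Sol[E](t,z)=D(z_*),\qquad z_*=Z(t_*;t,z),\qquad t_*=\max\{t-\tb,\ \inf I\}.
\]
This function takes the prescribed data and is constant along characteristics in $\bar\Om$. By \eqref{Hmono},
\begin{equation}\label{max}
\sup_{t\in I}\|\Sol[E](t)\|_b\le\max_\pm\|e^{bH_\pm}D_\pm\|_{L^\infty(\Gamma)}.
\end{equation}
Put $\ell=2c/(\hat mgb)$. For any pair $u$, the bound $H\ge W/2$ and Lemma \ref{lem:poisson} give
\begin{equation}\label{field}
|\rho_u(x)|\le\frac C{b^3}\|u\|_b\,e^{-x_3/\ell},\qquad\|\nabla_x\phi_u\|_\infty\le\frac C{gb^4}\|u\|_b .
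\end{equation}
The solution will be a fixed point of the map $\mathcal TE=-\nabla_x\phi_{\Sol[E]}$.

\subsection{A Priori Estimate}

\begin{prop}\label{prop:reg}
Let $E$ be admissible and $F=\Sol[E]$.

\textup{(i)} $F$ is continuous on $I\times\bar\Om\times\R^3$, is locally Lipschitz for $x_3>0$, and satisfies \eqref{weak} with the field $E$.

\textup{(ii)} There is a constant $C_1\ge1$ such that the following holds if
\begin{equation}\label{lip}
C_1(1+\|\nabla_xE\|_\infty)\le gb .
\end{equation}
For $t\in I$, $a(z)>0$, and all $z'\in\bar\Om\times\R^3$ sufficiently close to $z$,
\begin{equation}\label{grad}
|F(t,z')-F(t,z)|\le CL_b\,e^{-bH(z)}\Big(|z'-z|+\frac g{a(z)}|x_3'-x_3|\Big).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1. Continuity.} If $a(z)>0$, then $\pbn>0$ by \eqref{amono}, so the trajectory crosses $\p\Om$ transversally at time $t-\tb$. A nearby trajectory crosses upward at a nearby time, and it has no other upward crossing. So $\tb$ is continuous at $(t,z)$. If $a(z)=0$, continuity of $\tb$ follows from $mg\,\tb\le5a$. Hence $z_*$ and $F$ are continuous.

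\smallskip
\textbf{Step 2. Variation of $z_*$.} Let $a(z)>0$. Put $\tau=t-t_*$ and $\delta=|z'-z|$, and let primes mark the quantities attached to $(t,z')$. For $s\le t$, Gronwall's inequality and one integration of $\dot X=v(P)$ give
\begin{equation}\label{gron}
|Z'(s)-Z(s)|\le e^{\omega(t-s)}\delta,\qquad
|X_3'(s)-X_3(s)|\le|x_3'-x_3|+\frac{t-s}m\,e^{\omega(t-s)}\delta .
\end{equation}
If $t-\tb<\inf I$, then $t_*'=t_*$ for small $\delta$. Otherwise $\tau=\tb$ and $z_*$ is the entry point. Since $X_3(t-\tb)=0=X_3'(t-\tb')$, the mean value theorem gives, as $\delta\to0$,
\[
X_3'(t-\tb)-X_3(t-\tb)=X_3'(t-\tb)-X_3'(t-\tb')=\Big(\frac{c\,\pbn}{p_*^0}+o(1)\Big)(\tb'-\tb).
\]
By \eqref{amono}, $1/\pbn\le3/a(z)$ and $\tb/\pbn\le5/(mg)$. So for small $\delta$, in either case,
\[
|t_*'-t_*|\le Cp_*^0\,e^{\omega\tau}\Big(\frac{|x_3'-x_3|}{a(z)}+\frac\delta g\Big).
\]
Now $|z_*'-z_*|\le|Z'(t_*)-Z(t_*)|+C(1+g)|t_*'-t_*|$ by \eqref{vf}. Therefore
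\begin{equation}\label{zstar}
|z_*'-z_*|\le Ce^{\omega\tau}\big(1+(1+g^{-1})p_*^0\big)\Big(\delta+\frac g{a(z)}|x_3'-x_3|\Big).
\end{equation}

\smallskip
\textbf{Step 3. Proof of (i).} We have $\tau\le5a(z)/(mg)$ and $|z_*-z|\le C(1+g)\tau$. So the coefficients in \eqref{zstar} are locally bounded for $x_3>0$, uniformly in $t$. A function whose pointwise Lipschitz constant is bounded on a ball is Lipschitz there. Hence $F$ is locally Lipschitz in $z$, and also in $t$ because it is constant along characteristics. It then solves \eqref{vlasov} almost everywhere. Integrate by parts over $\{x_3>\eta\}$, let $\eta\to0$, and use continuity to obtain \eqref{weak}.

\smallskip
\textbf{Step 4. Proof of (ii).} By \eqref{vf} we can choose $C_1$ so that \eqref{lip} implies $\omega\le\hat mgb/12$. Also $1+g^{-1}\le Cb$, since $b\ge\beta_0$ and $gb\ge1$. As $\Gamma$ is convex, for small $\delta$ we have
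\[
|D(z_*')-D(z_*)|\le2L_b\,e^{-bW(z_*)}|z_*'-z_*| .
\]
Finally, by \eqref{elem} and \eqref{Hmono},
\[
e^{\omega\tau}(1+bp_*^0)\,e^{-bW(z_*)}\le6e^{\omega\tau}e^{-\frac56bW(z_*)}\le6e^{\omega\tau}e^{-bH(z_*)}\le6e^{-bH(z)}.
\]
With \eqref{zstar}, this proves \eqref{grad}.
\end{proof}

\subsection{Stability Estimate}

\begin{prop}\label{prop:stab}
Let $E,E'$ be admissible, and let $E$ satisfy \eqref{lip}. Let $F=\Sol[E]$ be formed from $D$. Let $F'=\Sol[E']$ be formed from any datum, steady or dynamic, with the same inflow $G$. Put $\nu=\hat mgb/12$. If both functions are defined on $[t_0,t]$, then
\begin{equation}\label{stab}
\|(F'-F)(t)\|_b\le e^{-\nu(t-t_0)}\|(F'-F)(t_0)\|_b+CL_b\int_{t_0}^te^{-\nu(t-s)}\|(E'-E)(s)\|_\infty\dd s .
\end{equation}
In particular, if both are formed from $D$, then
\begin{equation}\label{stab2}
\sup_{t\in I}\|(F'-F)(t)\|_b\le\frac{CL_b}{gb}\|E'-E\|_\infty .
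\end{equation}
\end{prop}

\begin{proof}
Let $Z'(s)$ be the characteristic of $E'$ through $(t,z)$, and let $s_0=\max\{t_0,t-\tb'\}$. Along it $F'$ is constant. The function $F(s,Z'(s))$ is continuous on $[s_0,t]$ and locally Lipschitz on $(s_0,t)$. We claim that, for almost every $s$,
\begin{equation}\label{chain}
\Big|\frac{\mathrm d}{\mathrm ds}F(s,Z'(s))\Big|\le CL_b\,e^{-bH(Z'(s))}\|(E'-E)(s)\|_\infty .
\end{equation}
For $F\in C^1$ the derivative is $q(E'-E)\cdot\nabla_pF$, and \eqref{chain} follows from \eqref{grad}. In general $F(s+\epsilon,Z'(s+\epsilon))=F(s,\zeta)$, where $\zeta=Z(s;s+\epsilon,Z'(s+\epsilon))$. The positions of $\zeta$ and $Z'(s)$ differ by $O(\epsilon^2)$, and their momenta by at most $|q|\int_s^{s+\epsilon}\|(E'-E)(\sigma)\|_\infty\dd\sigma+O(\epsilon^2)$. So \eqref{grad} again gives \eqref{chain}.

Integrate \eqref{chain} over $(s_0,t)$ and use $e^{-bH(Z'(s))}\le e^{-bH(z)}e^{-\nu(t-s)}$, which follows from \eqref{Hmono}. If $s_0>t_0$, then $F'=G=F$ at $(s_0,Z'(s_0))$. If $s_0=t_0$, the value of $F'-F$ there gives the first term of \eqref{stab}. This proves \eqref{stab}.

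For \eqref{stab2}, take $t_0=0$ in the dynamic case. In the steady case let $t_0\to-\infty$ and use \eqref{max}.
\end{proof}

\subsection{Existence and Uniqueness}

\begin{prop}\label{prop:fix}
Suppose that $gb\ge C_0(1+L_bb^{-2})$ with $C_0$ large. Then, in the steady case and in the dynamic case, there is a classical solution $F=\Sol[E]$ with $E=-\nabla_x\phi_F$. It is the only weak solution satisfying \eqref{small}. It obeys \eqref{lip}, \eqref{grad} and
\begin{gather}
|\nabla_x\rho_F|\le CL_bb^{-3}\big(1+\sqrt{g/x_3}\big)e^{-x_3/\ell},\label{f1}\\
|q_\pm|\,\|E\|_\infty\le\frac{m_\pm g}{100},\qquad
1+|B_3|+\|\nabla_xE\|_\infty+\|\p_tE\|_\infty\le\frac{\hat mgb}{24}.\label{f2}
\end{gather}
\end{prop}

\begin{proof}
Let $\mathcal X$ be the set of continuous admissible fields that satisfy \eqref{lip}, and are independent of $t$ in the steady case. It is complete in the supremum norm, and it contains $0$ if $C_0\ge C_1$. The constants $C$ below do not depend on $C_0$.

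\smallskip
\textbf{Step 1. $\mathcal T$ maps $\mathcal X$ into itself.} Let $E\in\mathcal X$, $F=\Sol[E]$ and $R=L_bb^{-3}$. Integrating the derivative bounds given by \eqref{grad} in $p$, and using $a\ge m\sqrt{2gx_3}$, we get \eqref{f1}. Since $(1+g)\ell\le C$, it follows that
\[
|\nabla_x\rho_F|\le CR\,\ell^{-1}\big(1+\sqrt{\ell/x_3}\big)e^{-x_3/\ell}.
\]
By \eqref{max} and \eqref{field}, $\rho_F\to0$ as $x_3\to\infty$. Integrating down from infinity gives the first of the two bounds
\begin{equation}\label{rho}
|\rho_F|\le CRe^{-x_3/\ell},\qquad|\nabla_x\rho_F|\le CR(\ell x_3)^{-1/2},
\end{equation}
and the second is immediate. Next, $\p_t\rho_F=-\sum_\pm q_\pm\int v_\pm\cdot\nabla_xF_\pm\dd p$ and $|v_3|\le a/m$. So \eqref{grad} also gives
\[
|\p_t\rho_F|\le CR(1+g)e^{-x_3/\ell}\le CR\,\ell^{-1}e^{-x_3/\ell}.
\]
Apply Lemma \ref{lem:poisson} to $\rho_F$ and to its difference quotients in time. This yields
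\[
\|\mathcal TE\|_\infty\le CR\ell\le Cg\,\frac{L_bb^{-2}}{(gb)^2}\le\frac{Cg}{C_0^2},\qquad
\|\nabla_x\mathcal TE\|_\infty+\|\p_t\mathcal TE\|_\infty\le CR\le\frac{Cgb}{C_0}.
\]
For large $C_0$, the field $\mathcal TE$ therefore lies in $\mathcal X$ and satisfies \eqref{f2}.

\smallskip
\textbf{Step 2. Existence.} For $E,E'\in\mathcal X$, the bounds \eqref{field} and \eqref{stab2} give
\begin{equation}\label{contr}
\|\mathcal TE'-\mathcal TE\|_\infty\le\kappa\|E'-E\|_\infty,\qquad
\kappa=\frac C{gb^4}\cdot\frac{CL_b}{gb}\le\frac C{C_0^2}\le\frac12 .
\end{equation}
So $\mathcal T$ has a fixed point $E$. By Proposition \ref{prop:reg}, Step 1 and Lemma \ref{lem:poisson}, $F=\Sol[E]$ is a classical solution with the stated bounds.

\smallskip
\textbf{Step 3. Uniqueness.} Let $F'$ be a weak solution whose field $E'$ satisfies \eqref{small}. By Lemma \ref{lem:poisson}, $E'$ is log-Lipschitz in $x$, uniformly in $t$. Extend it to $x_3<0$ as before, and let $E^\mu$ be its mollification in $x$ at scale $e^{-\mu^2}$, restricted to $\bar\Om$. Then $E^\mu$ is admissible and, as $\mu\to\infty$,
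\[
\|E^\mu-E'\|_\infty=O(\mu^2e^{-\mu^2}),\qquad\|\nabla_xE^\mu\|_\infty=O(\mu^2).
\]
We show that $\Sol[E^\mu]\to F'$ in distributions. Let $Z^\mu$ be the flow of $E^\mu$. For a smooth $\chi$ with compact support in the interior of $I\times\Om\times\R^3$, put
\[
\psi(t,z)=-\int_t^\infty\chi(s,Z^\mu(s;t,z))\dd s,\qquad(t,z)\in I\times\bar\Om\times\R^3 .
\]
By \eqref{amono}, the integrand vanishes unless $s-t\le\max_{\operatorname{supp}\chi}5a/(mg)$. So $\psi$ is Lipschitz and is supported in a compact set independent of $\mu$. It vanishes on $\gamma_+$ because outgoing particles never return, and the transport operator of $E^\mu$ maps it to $\chi$.

For two trajectories of $E^\mu$, the distance $N=\mu|X'-X|+|P'-P|$ satisfies $\dot N\le O(\mu)N$. (This anisotropic distance is borrowed from \cite{LP}.) Hence $|\nabla_p\psi|\le e^{O(\mu)}$. Subtracting the identities \eqref{weak} for $\Sol[E^\mu]$ and for $F'$, we find
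\[
\int(\Sol[E^\mu]-F')\,\chi=q\int F'\,(E'-E^\mu)\cdot\nabla_p\psi=O\big(\mu^2e^{-\mu^2+O(\mu)}\big)\to0 .
\]

Now apply \eqref{stab2} to $E$ and $E^\mu$, and let $\mu\to\infty$. We get $\|(F'-F)(t)\|_b\le CL_b(gb)^{-1}\|E'-E\|_\infty$ for almost every $t$. By \eqref{field}, $\|E'-E\|_\infty\le\kappa\|E'-E\|_\infty$ with $\kappa$ as in \eqref{contr}. Thus $E'=E$ and $F'=F$ almost everywhere.
\end{proof}

\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:steady}]
Apply Proposition \ref{prop:fix} in the steady case with $b=\tbeta$. It gives existence, uniqueness, \eqref{s2}, \eqref{s4} and the first bound in \eqref{s3}.

Since $\dot W=qE\cdot v/c$, the quantity $W+q\Phi_h/c$ is constant along the steady characteristics. It equals $p^0$ on the boundary, which gives the first bound in \eqref{s1}. The second follows from $|q\Phi_h|/c\le y/2$ and $\int e^{-\beta p^0}\dd p\le8\pi\beta^{-3}$. By \eqref{s1} and \eqref{rho}, Lemma \ref{lem:poisson} applies with $R_0=CA/\beta$ and $R_1=CL$. This gives the second bound in \eqref{s3}.
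\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Apply Proposition \ref{prop:fix} in the dynamic case with $b=\tbeta$. It gives existence, uniqueness and \eqref{d1}, and together with \eqref{s4} it gives \eqref{d2}.

For the decay take $b=\beta$. By \eqref{max}, $\|f(t)\|_\beta$ is bounded. The steady field satisfies \eqref{lip} with $b=\tbeta$, hence also with $b=\beta$, and the steady datum $G$ has $L_\beta\le L$. So Proposition \ref{prop:stab} applies to the pair $(h,F)$ with $\nu=2\lambda$. Estimating $\nabla_x\Psi$ by \eqref{field}, we obtain
\[
e^{2\lambda t}\|f(t)\|_\beta\le\|f(0)\|_\beta+\frac{CL}{g\beta^4}\int_0^te^{2\lambda s}\|f(s)\|_\beta\dd s .
\]
By \eqref{cond}, $L\le g\beta^3/C_0$ and $\lambda\ge\hat mC_0/24$. Hence $CL/(g\beta^4)\le\lambda$ for large $C_0$, and Gronwall's inequality gives \eqref{d3}. Then \eqref{d4} follows from \eqref{field}.
\end{proof}

\section{Comparison with the Statements of Jin and Kim}\label{sec:compare}

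This section is not used in the proofs above. It translates our results into the notation of the two main theorems in \cite[Section 2]{JK}. We write \JK{2.$n$} for equation (2.$n$) of the arXiv version. Charges and $B_3$ appearing in bounds there are read as absolute values.

\smallskip
\textbf{Conventions.} The proofs in \cite{JK} use three conventions that the statements do not display.
\begin{enumerate}
\item The compatibility condition $F_0=G$ on $\gamma_-$ is imposed in \cite[Section 5.3]{JK}. Without it $F$ is discontinuous.
\item The exponents are bounded below. The inequality $\int e^{-\beta p^0}\dd p\lesssim1/\beta$ is used there, and it fails as $\beta\to0$. The bound \JK{2.14} carries the constant of this inequality. Our lower bound $\beta_0$ is arbitrary.
\item The constants in the bounds \JK{2.17}, \JK{2.20}, \JK{2.41} on $x$-derivatives may depend on $g$. For instance, if $m_+=m_-$ and $q_+=-q_-$, then $h=Ae^{-\beta W}$ is a steady solution, and $\p_{x_3}h$ is proportional to $g$ on $\p\Om$.
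\end{enumerate}

\textbf{Hypotheses.} In the steady problem, \JK{2.12} gives $L\le1/4$. So \eqref{cond} reduces to the standing assumption $g\tbeta\gg_{B_3}1$ of \cite[Theorem 1]{JK}.

In the dynamic problem, \JK{2.35} implies $M\le\beta$ and $L^{\rm JK}\le\tbeta$ for the norms of the data defined in \JK{2.32} and \JK{2.33}. These norms weight $F_0$ and $\nabla F_0$ by $e^{b(W+q\phi_0/c)}$, with $b=\beta$ and $b=\tbeta$ respectively, where $\phi_0$ is the potential of the distributions $F_{\pm,0}\ge0$. The factor containing $\phi_0$ is harmless. Indeed, on $\{\phi_0>0\}$,
\[
-\Delta\phi_0\le q_+\int F_{+,0}\dd p\le R_0e^{-x_3/\ell},\qquad R_0=CM\beta^{-3},\quad\ell=2c/(\hat mg\beta).
\]
The positive part of $\phi_0-R_0\ell^2(1-e^{-x_3/\ell})$ is bounded, subharmonic in $\Om$ and zero on $\p\Om$, so it vanishes. The same argument with $F_{-,0}$ bounds $-\phi_0$. Thus $\beta\|\phi_0\|_\infty\le C(g\beta)^{-2}$, and $e^{\beta|q\phi_0|/c}\le2$ when $g\beta$ is large. Consequently our $L$ is at most $2\tbeta$, and \eqref{cond} again reduces to $g\tbeta\gg_{B_3}1$. By \eqref{max} we also have
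\begin{equation}\label{M}
\|f(0)\|_\beta\le\|F_0\|_\beta+A\le M\le\beta .
\end{equation}

\textbf{Estimates.} Our weight dominates the weights of \cite{JK} with the same exponent, since $H\ge\frac12p^0+\frac12mgx_3/c$. Their kinetic distance is
\[
\alpha^2=x_3^2+v_3^2+2\big(q\,\p_{x_3}\phi|_{x_3=0}+mg\big)\,cx_3/p^0,
\]
with $\phi=\Phi_h$ or $\phi_F$. By \eqref{elem} and \eqref{small}, $g/a\le C(1+g)/\alpha$ everywhere, and $g/a\le C$ for $x_3\ge1$. Using also \eqref{M}, we obtain the following implications.
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
here&in \cite{JK}&here&in \cite{JK}\\\hline
\eqref{s1}&(2.13), (2.14)&\eqref{s2}, \eqref{d1}&(2.37)--(2.39)\\
\eqref{s2}&(2.15), (2.16)&\eqref{d2}&(2.40), (2.41)\\
\eqref{s3}&(2.17), (2.18)&\eqref{d3}&(2.36), (2.42)\\
\eqref{s4}&(2.19), (2.20)&\eqref{d4}&(2.43), (2.44)
\end{tabular}
\end{center}
The constant in \JK{2.18} is discussed in Remark \ref{rem:log}. The decay rate in \cite{JK} is $\lambda/2$.

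\smallskip
\textbf{Uniqueness.} In \cite{JK} uniqueness is proved among solutions that obey the estimates of the theorems. Such solutions satisfy \eqref{small}. In the steady case, \JK{2.10} gives $A\le Cg\beta$, so \JK{2.14} and Lemma \ref{lem:poisson} give $\|E\|_\infty/g\le C/(g\beta)$. In the dynamic case, \JK{2.37} and \eqref{s2} give $|qE|\le(\frac1{48}+\frac1{100})mg$.

\begin{remark}\label{rem:log}
The printed bound \JK{2.18} reads $\|\nabla_x^2\Phi_h\|_\infty\lesssim\frac A\beta\log(e+L)$, while the bound derived in \cite[Section 4.2]{JK} is $\lesssim A/\beta+L$. Our \eqref{s3} implies the derived bound with constant $C$, and the printed one with constant $C\log(e+\beta/A)$.

The printed bound cannot hold with a constant independent of the data. Let $G_-=0$ and $G_+=A\chi(x_1/\delta)e^{-\beta p^0}$, where $\chi$ is smooth and nondecreasing, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. By \eqref{stab2}, as $A\to0$ the function $h_+/A$ tends to $u=\chi(x_{\mathbf b,1}/\delta)e^{-\beta W}$, where $x_{\mathbf b}$ is computed with $E=0$. A data-independent constant would therefore bound $\nabla_x^2\phi_u$ uniformly in $\delta$. Now $x_{\mathbf b,1}-x_1$ depends only on $(x_3,p)$, and its modulus is at most $x_3$ when $|(p_1,p_2)|\le p_3$. So $\p_{x_1}\rho_u\ge0$, and $\int_{|x_1|\le2x_3}\p_{x_1}\rho_u\dd x_1\ge c_0$ for $\delta\le x_3\le1$, with $c_0>0$ independent of $\delta$. The Poisson kernel then gives
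\[
\p_{x_1}\p_{x_3}\phi_u(0)=\frac1\pi\int_0^\infty\!\!\int_\R\frac{x_3\,\p_{x_1}\rho_u}{x_1^2+x_3^2}\dd x_1\dd x_3\ge\frac{c_0}{5\pi}\log\frac1\delta ,
\]
which is unbounded as $\delta\to0$.
\end{remark}

\appendix

\section{The Poisson Equation in the Half Space}

We use two textbook estimates, in which $C$ is an absolute constant.

\smallskip
(E1) \cite[Theorem 3.9]{GT}, applied after mollification. If $|u|\le1$ and $|\Delta u|\le1$ in $\R^3$, then $|\nabla u|\le C$, and $|\nabla u(x)-\nabla u(x')|\le Cr\log(e/r)$ for $|x-x'|\le r\le1$.

\smallskip
(E2) \cite[Theorems 4.6 and 4.11]{GT}. Let $x_0\in\bar\Om$ and $U=B_r(x_0)\cap\Om$. Suppose that $u\in C(\bar U)$ vanishes on $B_r(x_0)\cap\p\Om$ and that $\Delta u\in C^{1/2}(\bar U)$. Then $u$ is $C^2$ near $x_0$ in $\bar\Om$, and
\[
|\nabla^2u(x_0)|\le C\big(r^{-2}\|u\|_{L^\infty(U)}+\|\Delta u\|_{L^\infty(U)}+r^{1/2}[\Delta u]_{C^{1/2}(U)}\big).
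\]

\begin{lemma}\label{lem:poisson}
Suppose $|\rho|\le R_0e^{-x_3/\ell}$ in $\Om$. Then the problem $-\Delta\phi=\rho$, $\phi|_{\p\Om}=0$ has a unique bounded solution, and
\[
\|\nabla\phi\|_\infty\le CR_0\ell,\qquad
|\nabla\phi(x)-\nabla\phi(x')|\le CR_0\,r\log\frac{e\ell}r\quad\text{for }|x-x'|\le r\le\ell .
\]
If $\rho$ is also locally Lipschitz in $\Om$ with $|\nabla\rho|\le R_1(\ell x_3)^{-1/2}$, then $\phi\in C^2(\bar\Om)$ and
\[
\|\nabla^2\phi\|_\infty\le CR_0\log(e+R_1/R_0).
\]
\end{lemma}

\begin{proof}
By scaling we may take $\ell=R_0=1$. The Green's function
\[
\mathfrak G(x,x')=\frac1{4\pi}\Big(\frac1{|x-x'|}-\frac1{|(x_\parallel,-x_3)-x'|}\Big)
\]
is nonnegative, and $\int_{\R^2}\mathfrak G(x,x')\dd x'_\parallel=\min\{x_3,x_3'\}$. So $\phi=\int\mathfrak G\rho$ is a solution with $|\phi|\le1-e^{-x_3}$. Its odd extension solves the Poisson equation in $\R^3$ with the odd extension of $\rho$. Liouville's theorem gives uniqueness, and (E1) gives the first two bounds.

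Now assume the bound on $\nabla\rho$. Join two points at distance $d$ by moving up a distance $d$, across, and down again. Integrating $|\nabla\rho|$ along this path gives $[\rho]_{C^{1/2}}\le5R_1$.

Fix $x_0\in\bar\Om$ and $r=(e+R_1)^{-2}$. Let $\bar x=x_0$ if $B_r(x_0)\subset\Om$, and otherwise let $\bar x$ be the projection of $x_0$ onto $\p\Om$. Let $u$ be $\phi$ minus its first-order Taylor polynomial at $\bar x$. In the second case that polynomial is $x_3\,\p_{x_3}\phi(\bar x)$, so $u=0$ on $\p\Om$. By (E1), $|u|\le Cr^2\log(e/r)$ on $U$. Hence (E2) gives
\[
|\nabla^2\phi(x_0)|\le C\big(\log(e/r)+1+r^{1/2}R_1\big)\le C\log(e+R_1).\qedhere
\]
\end{proof}

\end{document}
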